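# Universal ratios and potential-independent bounds for the decays of $P_c$ into $J/\psi N$ and $\eta_cN$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Heavy quark spin symmetry (HQSS) relates the hidden-charm decays of the seven $\bar D^{(*)}\Sigma_c^{(*)}$ molecules. Channel coupling changes these relations by up to a factor of two, and it has so far been evaluated in particular models. We derive two results that hold for whole classes of interactions. First, for short-range forces whose dominant part is spin independent, we obtain the ratios of all $S$-wave, and of all $D$-wave, widths into $J/\psi N$ and $\eta_cN$ in closed form. We prove that they have no correction linear in the range, so that the measured masses fix them through next-to-leading order. Second, for central potentials of any range and strength and a positive transition form factor, we prove that the $S$-wave ratio $\Gamma(\eta_cN)/\Gamma(J/\psi N)$ of the $P_c(4312)$ lies between 1.07 and 12.7. If the spin-spin force has a definite sign, that sign decides whether the ratio is below or above 3.60. These bounds depend only on hadron masses and are optimal.

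## I. INTRODUCTION

The $J/\psi p$ spectrum of $\Lambda_b\to J/\psi pK^-$ shows three narrow peaks, $P_c(4312)$, $P_c(4440)$ and $P_c(4457)$ [1]. They lie just below the $\bar D\Sigma_c$ and $\bar D^*\Sigma_c$ thresholds and are widely interpreted as hadronic molecules. HQSS then places them in a family of seven $\bar D^{(*)}\Sigma_c^{(*)}$ states [2,3].

The symmetry also relates their decays. Voloshin showed that a pure $\bar D\Sigma_c$ state prefers $\eta_cN$ to $J/\psi N$ by a factor of three, apart from phase space [4]. Sakai, Jing and Guo [5] obtained the $S$-wave ratios for the whole family by solving a coupled-channel contact model numerically, with a Gaussian regulator and two cutoffs. They found that channel coupling changes some ratios by a factor of two. This effect involves momenta of up to 0.7 GeV, so one would expect it to depend on the shape of the force.

Later work enlarged the models. Pion exchange, the $\bar D^{(*)}\Lambda_c$ channels and $D$-wave decays were included in the line-shape fits of Ref. [6], and inelastic channels in the width calculation of Ref. [7]. Predictions for $\Gamma(\eta_cp)/\Gamma(J/\psi p)$ of the $P_c(4312)$ scatter widely. Quark-interchange models give 2.84 without and 0.53 with channel coupling [8], or 2.32 [9], while meson-exchange loops give about 0.05 [10]. To our knowledge, it has not been established which coupled-channel predictions survive a change of the interaction.

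In this paper we answer that question for two classes of forces. For short-range forces, we solve the coupled-channel problem through first order in the range and show that the first-order term cancels in every ratio. For central forces of arbitrary range, we find the exact interval allowed for the $P_c(4312)$ ratio.

Zero-range theories with HQSS were solved analytically for meson pairs in Refs. [11,12]. Linear range corrections are known to vanish in some other problems, such as the Efimov spectrum at unitarity [13] and two-photon decays of molecules [14]. We use the short-range scaling limit [15], multichannel effective-range theory [16] and the Perron–Frobenius theorem [17].

Section II gives the formalism and the closed-form amplitudes. Section III contains the numerical ratios and the bounds, and Section IV is a summary. The proofs are in Appendices A and B.

## II. FORMALISM

### A. $\bar D^{(*)}\Sigma_c^{(*)}$ interactions of finite range

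We call the $S$-wave $\bar D^{(*)}\Sigma_c^{(*)}$ channels with $I=1/2$ the molecular channels. As in Ref. [5], we average over isospin and neglect the widths of the constituents. The thresholds $m_X$ follow from

$$m_{\bar D\Sigma_c}=4320.8~{\rm MeV},\quad \Delta_D=m_{D^*}-m_D=141.3~{\rm MeV},\quad \Delta_\Sigma=m_{\Sigma_c^*}-m_{\Sigma_c}=64.6~{\rm MeV}.\tag{1}$$

The splittings are kept to all orders, and the molecular channels have a common reduced mass $\mu$. At energy $W$ we define $\kappa_X=\sqrt{2\mu(m_X-W)}$ in a closed channel and $\kappa_X=-i\sqrt{2\mu(W-m_X)}$ in an open one.

HQSS conserves the spin $s_H$ of the $c\bar c$ pair and the angular momentum $s_L$ of the light degrees of freedom. Table I lists the eigenstates [2,5].

**TABLE I.** Components $h_X$ of the $(s_L,s_H)$ eigenstates. The channels $X=1,2,3$ are $\bar D\Sigma_c,\bar D^*\Sigma_c,\bar D^*\Sigma_c^*$ for $J=1/2$ and $\bar D\Sigma_c^*,\bar D^*\Sigma_c,\bar D^*\Sigma_c^*$ for $J=3/2$. For each of these spins, $n$ denotes the vector whose $s_L$ occurs only once.

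| $J$ | $(s_L,s_H)$ | $h_X$ | Final state |
|---|---|---|---|
| 1/2 | (1/2, 1) | $(-\frac1{2\sqrt3},\frac56,\frac{\sqrt2}3)$ | $J/\psi N$, $S$ wave |
| 1/2 | (1/2, 0) | $(\frac12,-\frac1{2\sqrt3},\sqrt{\frac23})$ | $\eta_cN$, $S$ wave |
| 1/2 | (3/2, 1) | $n=(\sqrt{\frac23},\frac{\sqrt2}3,-\frac13)$ | $J/\psi N$, $D$ wave |
| 3/2 | (1/2, 1) | $n=(-\frac1{\sqrt3},\frac13,\frac{\sqrt5}3)$ | $J/\psi N$, $S$ wave |
| 3/2 | (3/2, 0) | $(\frac12,-\frac1{\sqrt3},\frac{\sqrt{15}}6)$ | $\eta_cN$, $D$ wave |
| 3/2 | (3/2, 1) | $(\frac{\sqrt{15}}6,\frac{\sqrt5}3,\frac16)$ | $J/\psi N$, $D$ wave |
| 5/2 | (3/2, 1) | $1$ | $J/\psi N$, $D$ wave |

Let the force vanish for $r>R$, and write

$$2\mu V=\frac{\mathcal U_0}{R^2}+\frac{\mathcal U_1}{R}.\tag{2}$$

Here $\mathcal U_0$ and $\mathcal U_1$ are fixed, bounded, energy-independent operators in $x=r/R$. They may be nonlocal. They respect HQSS and are symmetric under transposition. Finitely many further channels, such as $D$ waves and $\bar D^{(*)}\Lambda_c$, may be present in complete spin multiplets. Between multiplets with different reduced masses, $2\mu V$ means $\sqrt{2\mu}\,V\sqrt{2\mu}$. We assume the following.

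1. The dominant part $\mathcal U_0$ is real. It acts on every molecular channel as the same single-channel potential, and does not couple these channels to any others.
2. This potential has a zero-energy radial solution $\phi(x)$ with $\phi(0)=0$, $\phi(1)=1$ and $\phi'(1)=0$. In no channel does $\mathcal U_0$ have any other zero-energy solution that is bounded at infinity.

The operator $\mathcal U_1$ is otherwise arbitrary. It may contain spin-spin and tensor forces, couplings to the further channels, and absorption.

This scaling describes seven states that are all shallow because of one common attraction. It agrees with the couplings fitted in Ref. [5]. There the ratio of the spin-dependent to the spin-independent contact term is $|C_b/C_a|=0.12$–$0.20$, and it falls roughly as the inverse cutoff.

One HQSS-breaking effect is enhanced by $1/R$. A change of reduced mass shifts a binding momentum by an amount proportional to the cutoff, which calls for a counterterm [12]. The largest such change is between the $\bar D$ and $\bar D^*$ channels. We allow for it by a term in $\mathcal U_1$ that acts equally on the two molecular $\bar D$ channels, with expectation value $\delta$ in $\phi$. Exact HQSS corresponds to $\delta=0$.

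### B. Transition amplitudes into $J/\psi N$ and $\eta_cN$

As in Ref. [5], the transition to charmonium is of short range and is treated to first order. For a final state with momentum $p$ and orbital angular momentum $L$, the amplitude is

$$\mathcal A=p^L\int_0^1dx\,F(x)^Tu(x),\tag{3}$$

where $u$ is the multichannel radial wave function. The vertex $F$ respects HQSS, is energy independent, and has a nonzero overlap with $\phi$. Its shape is arbitrary. The momentum dependence of $j_L(pr)/p^L$, omitted here, is of order $p^2R^2$.

The width of a state of mass $M$ is proportional to $p/M$ times the modulus of the residue of the Green's function between two such vertices.

### C. Poles and decay amplitudes

Define $K_X=\kappa_X+\delta$ in the $\bar D$ channels and $K_X=\kappa_X$ in the $\bar D^*$ channels. Our first result, proved in Appendix A, is the following.

*For every interaction of Section II A there are two constants $\gamma_{1/2}$ and $\gamma_{3/2}$, common to all $J$, with the following property. Let $\hat\gamma$ be the matrix on the molecular channels that equals $\gamma_{s_L}$ on states of light spin $s_L$. Every simple solution $(W,v)$ of*

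$$(K-\hat\gamma)\,v=0\tag{4}$$

*that is not at a threshold gives a pole of the full problem, up to $O(R^2,R\delta)$. Its partial widths are*

$$\Gamma=C_L\,\frac{p^{2L+1}}{M}\left[\frac{|a|^2}{|\mathcal N|}+O(R^2,R\delta)\right],\qquad a=\sum_Xh_Xv_X,\qquad \mathcal N=\sum_X\frac{v_X^2}{\kappa_X}.\tag{5}$$

*The constants $C_0$ and $C_2$ are the same for all states and for both charmonia.*

Thus neither the effective range nor the shape of the vertex enters the ratios at first order. The $O(R\delta)$ term is an ordinary $1/m_c$ correction and is absent for exact HQSS.

Equation (4) can be solved explicitly. Put $(\gamma,\gamma')=(\gamma_{1/2},\gamma_{3/2})$ for $J=1/2$, and reverse the order for $J=3/2$. By Table I, $\hat\gamma=\gamma+(\gamma'-\gamma)nn^T$. For $\gamma'\neq\gamma$ it follows that

$$v_X=n_Xw_X,\qquad w_X=\frac1{K_X-\gamma},\qquad \sum_Xn_X^2w_X=\frac1{\gamma'-\gamma}.\tag{6}$$

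The last equation determines the poles. The amplitudes for $J=1/2$ are

$$a^S_{J/\psi}=-\frac{3w_1-5w_2+2w_3}{9\sqrt2},\qquad a^S_{\eta_c}=\frac{3w_1-w_2-2w_3}{3\sqrt6},\qquad a^D_{J/\psi}=\frac1{\gamma'-\gamma},\tag{7}$$

and those for $J=3/2$ are

$$a^S_{J/\psi}=\frac1{\gamma'-\gamma},\qquad a^D_{\eta_c}=-\frac{3w_1+2w_2-5w_3}{6\sqrt3},\qquad a^D_{J/\psi}=-\frac{\sqrt5\,(3w_1-2w_2-w_3)}{18}.\tag{8}$$

The $J=5/2$ state has $\kappa=\gamma_{3/2}$, $a^D_{J/\psi}=1$ and $\mathcal N=1/\kappa$.

In particular, all three $J=1/2$ states obey

$$\frac{a^S_{\eta_c}}{a^S_{J/\psi}}=-\sqrt3\,\frac{3+2y}{3-2y},\qquad y=\frac{(K_1-\gamma_{1/2})(K_3-K_2)}{(K_3-\gamma_{1/2})(K_2-K_1)}.\tag{9}$$

Without channel coupling, $\gamma_{1/2}$ equals $K_1$, $K_2$ or $K_3$, so that $y=0$, $-1$ or $\infty$. This returns the known values $-\sqrt3$, $-\sqrt3/5$ and $\sqrt3$ [4,5].

## III. RESULTS

### A. Ratios for short-range forces

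We label the states as in Ref. [5]. In Case 1 the $P_c(4440)$ has $J=1/2$ and the $P_c(4457)$ has $J=3/2$. Case 2 is the opposite assignment.

The reduced mass cancels in all ratios, so we set $2\mu=1$ and quote momenta in ${\rm MeV}^{1/2}$. We take the parameters real and require the real parts of the three observed poles to be 4311.9, 4440.3 and 4457.3 MeV [1]. Equation (6) gives

$$(\gamma_{1/2},\gamma_{3/2},\delta)=\begin{cases}(5.488,\ 1.606,\ 0.302)&\text{Case 1},\\(1.403,\ 4.951,\ 1.055)&\text{Case 2}.\end{cases}\tag{10}$$

For $\mu=1.09$ GeV, the values of $\delta$ correspond to 14 and 49 MeV. They have the sign and order of magnitude of the reduced-mass effect found for meson pairs in Ref. [12].

Table II follows from Eqs. (5)–(8), with $m_N=938.9$ MeV, $m_{J/\psi}=3096.9$ MeV and $m_{\eta_c}=2983.9$ MeV. Each row can be checked by substitution. For example, $P_{c1}$ in Case 1 has $w=(-0.454,0.148,0.109)$. This gives $|a^S_{\eta_c}/a^S_{J/\psi}|^2=2.53$, which is multiplied by $p_{\eta_c}/p_{J/\psi}=1.20$.

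**TABLE II.** Poles and partial widths. The momentum $\kappa$ refers to the dominant channel. The $S$-wave and $D$-wave widths are normalized separately to $P_{c1}\to J/\psi N$ in the same wave.

| State ($J$) | $W$ [MeV] | $\kappa$ | $\lvert\mathcal N\rvert$ | $J/\psi N$, $S$ | $\eta_cN$, $S$ | $J/\psi N$, $D$ | $\eta_cN$, $D$ |
|---|---|---|---|---|---|---|---|
| **Case 1** | | | | | | | |
| $P_{c1}$ (1/2) | 4311.9 | 2.983 | 0.0465 | 1 | 3.0 | 1 | – |
| $P_{c2}$ (3/2) | 4376.1 | 3.050 | 0.0365 | 4.3 | – | 0.96 | 1.5 |
| $P_{c3}$ (1/2) | $4440.3-1.4i$ | $4.672+0.152i$ | 0.0699 | 9.4 | 0.39 | 1.8 | – |
| $P_{c4}$ (3/2) | $4457.3-0.5i$ | $2.194+0.123i$ | 0.142 | 1.2 | – | 3.1 | 1.6 |
| $P_{c5}$ (1/2) | $4501.4-1.3i$ | $5.027+0.130i$ | 0.0967 | 2.7 | 10.3 | 1.9 | – |
| $P_{c6}$ (3/2) | $4513.5-2.5i$ | $3.649+0.336i$ | 0.0358 | 5.1 | – | 0.26 | 9.7 |
| $P_{c7}$ (5/2) | 4524.1 | 1.606 | 0.622 | – | – | 5.1 | – |
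| **Case 2** | | | | | | | |
| $P_{c1}$ (1/2) | 4311.9 | 2.983 | 0.0324 | 1 | 4.2 | 1 | – |
| $P_{c2}$ (3/2) | 4376.2 | 3.027 | 0.147 | 4.5 | – | 1.2 | 1.3 |
| $P_{c3}$ (1/2) | $4457.3-0.7i$ | $2.197+0.169i$ | 0.153 | 13.2 | 3.2 | 0.65 | – |
| $P_{c4}$ (3/2) | $4440.3-0.2i$ | $4.669+0.025i$ | 0.301 | 2.4 | – | 2.6 | 4.7 |
| $P_{c5}$ (1/2) | $4523.6-0.3i$ | $1.765+0.093i$ | 0.451 | 4.2 | 13.1 | 0.33 | – |
| $P_{c6}$ (3/2) | $4518.4-1.6i$ | $2.901+0.278i$ | 0.0448 | 17.6 | – | 0.18 | 3.5 |
| $P_{c7}$ (5/2) | 4502.2 | 4.951 | 0.202 | – | – | 8.1 | – |

The finite-cutoff calculation of Ref. [5] tests this universality. Let $r_i$ be the $S$-wave $J/\psi N$ entry for $P_{ci}$. In Case 1, Ref. [5] finds $r_2,\dots,r_6=4.4$, 9.3–9.6, 1.2, 2.7–2.8 and 5.1–5.4. These agree with Table II to about 6%.

In Case 2, our $r_3,\dots,r_6$ are about a quarter larger than those of Ref. [5]. There the $P_{c1}$ is bound by 14–15 MeV, whereas we use the measured 8.9 MeV. By Eq. (5), its width is nearly proportional to the square root of its binding energy. Multiplying our values by $\sqrt{8.9/14.3}$ gives 10.4, 1.9, 3.3 and 13.9, against 10.1–10.5, 1.9, 3.3–3.5 and 13.9–14.4 in Ref. [5]. The same scaling gives the main effect of the experimental error on the $P_c(4312)$ mass.

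### B. Decays of the $P_c(4312)$ for forces of any range

We now make no expansion, either in the range or in the spin-dependent force. Measuring energy from the $\bar D\Sigma_c$ threshold, a central HQSS Hamiltonian for the three $J=1/2$ molecular channels is

$$H=-\frac1{2\mu}\frac{d^2}{dr^2}+\hat\Delta+V_{1/2}+U\,nn^T,\qquad U=V_{3/2}-V_{1/2}.\tag{11}$$

Here $\hat\Delta={\rm diag}(0,\Delta_D,\Delta)$ with $\Delta=\Delta_D+\Delta_\Sigma$, and $U$ is the spin-spin force.

Each $V_{s_L}$ is any real, bounded local potential that vanishes at infinity. It may also contain a square-integrable symmetric kernel $V_{s_L}(r,r')\le0$. The class includes the regulated static central parts of pion and other meson exchanges, and attractive Gaussian contact terms.

We identify the $P_c(4312)$ with the ground state $u$ of $H$, assumed to be bound. Its $S$-wave decay amplitudes are $\sum_Xh_X\int dr\,f u_X$, where $f(r)\ge0$ is any nonzero square-integrable form factor. Let $\rho=|\mathcal A_{\eta_c}/\mathcal A_{J/\psi}|^2$, and define

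$$\mathcal F(\ell)=3\left[\frac{3\Delta_D(\Delta-\ell)-2\Delta_\Sigma\ell}{3\Delta_D(\Delta-\ell)+2\Delta_\Sigma\ell}\right]^2.\tag{12}$$

Let $\epsilon_-=101.1$ MeV and $\epsilon_+=191.8$ MeV be the roots of $9\epsilon^2-(7\Delta_D+8\Delta)\epsilon+6\Delta_D\Delta=0$. For a real number $U_0$, let $\lambda(U_0)$ be the lowest eigenvalue of the $3\times3$ matrix $\hat\Delta+U_0nn^T$. Our second result, proved in Appendix B, has three parts.

*(a) For every such interaction and form factor,*

$$0.89\simeq\mathcal F(\epsilon_-)<\rho<\mathcal F(-\infty)=3\left(\frac{3\Delta_D+2\Delta_\Sigma}{3\Delta_D-2\Delta_\Sigma}\right)^2\simeq10.6.\tag{13}$$

*(b) If $U$ is nonzero and nonnegative, then $\rho<3$. If it is nonzero and nonpositive, then $\rho>3$. The sign condition refers to both the local part and the kernel of $U$.*

*(c) If $U$ is local and $U_{\min}\le U(r)\le U_{\max}$, then*

$$\mathcal F\big(\lambda(U_{\max})\big)\le\rho\le\mathcal F\big(\lambda(U_{\min})\big).\tag{14}$$

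*None of these bounds can be improved within the stated class.*

The diagonal $\bar D^*\Sigma_c$ potential is $V_{1/2}+\frac29U$ for $J=1/2$ and $V_{1/2}+\frac89U$ for $J=3/2$. Thus $U\ge0$ is the sign appropriate to Case 1 and $U\le0$ to Case 2. Including phase space, the $S$-wave widths satisfy

$$1.07<\frac{\Gamma(\eta_cN)}{\Gamma(J/\psi N)}<3.60\quad(U\ge0),\qquad 3.60<\frac{\Gamma(\eta_cN)}{\Gamma(J/\psi N)}<12.7\quad(U\le0).\tag{15}$$

The values 2.9 and 4.0 of Ref. [5] fall on the predicted sides of 3.60, as do those of Table II.

Part (c) narrows the interval even if $U$ changes sign. For $|U(r)|\le100$ MeV, $\lambda$ lies between $-77.6$ and $50.6$ MeV. The ratio of widths then lies between 2.4 and 5.0, whatever force provides the binding.

### C. Discussions

The large $J/\psi N$ widths of $P_{c5}$ and $P_{c6}$ found in Ref. [5] are common to the whole short-range class. No choice of regulator or first-order range correction removes them. This supports seeking another cause for the absence of these peaks, such as the production mechanism of Ref. [18].

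If $D$-wave decays are important, Table II singles out $P_{c7}\to J/\psi N$. It also shows that the $D$-wave decays of $P_{c6}$ go almost entirely to $\eta_cN$.

A $D$-wave $J/\psi N$ contribution can only lower the ratio in Eq. (15). The upper limits therefore apply also to the widths summed over partial waves. An $S$-wave ratio below 1.07 cannot come from channel coupling within the class of Section III B. Small values such as those of Refs. [8,10] need a further ingredient, for instance tensor forces, $D$-wave decay, or a vertex that breaks HQSS. They could also signal a different structure: in the Born–Oppenheimer assignment of Ref. [19], the $P_c(4312)$ does not decay into $\eta_cp$.

Both results have limitations.

- Equation (5) is an expansion, and we have not bounded its remainder numerically. The distant channels have $|\kappa|\approx0.6$ GeV and amplitudes of order $|\gamma_{1/2}-\gamma_{3/2}|/|\kappa|$. A rough estimate of the remainder is therefore $R^2|\kappa||\gamma_{1/2}-\gamma_{3/2}|\approx0.1$–$0.2$ for $1/R=0.8$–$1$ GeV.
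- Tensor forces are covered only when they are of short range. The long-range tensor part of pion exchange, treated numerically in Ref. [6], lies outside both results.
- HQSS breaking in the decay vertex is not included.

## IV. SUMMARY

We have determined how the hidden-charm decays of the $\bar D^{(*)}\Sigma_c^{(*)}$ molecules depend on the interaction, for two classes of forces. For short-range forces with a dominant spin-independent part, the poles and width ratios of all seven states are given by Eqs. (5)–(8), with no correction linear in the range. The three measured masses then fix the ratios for each spin assignment. For central forces of any range, the $S$-wave $\eta_cN$ width of the $P_c(4312)$ always exceeds its $S$-wave $J/\psi N$ width. Their ratio obeys optimal bounds set by the hyperfine splittings, and its position relative to 3.60 reflects the sign of the spin-spin force. A measurement of $\Lambda_b\to\eta_cpK^-$ can therefore test these classes of molecular models as a whole.

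## Appendix A: Cancellation of the range corrections

We first take $\delta=0$. In the variable $x$, the radial equation is

$$\Big[-\partial_x^2+\frac{L(L+1)}{x^2}+\mathcal U_0+R\,\mathcal U_1+R^2\kappa^2\Big]u=0,\qquad u(0)=0.\tag{A1}$$

At $x=1$ the solution joins the decaying or outgoing free wave. This gives $u_X'=-R\kappa_Xu_X$ for $L=0$. For $L>0$ it gives $u_X'=-(L+R^2b_X)u_X$, where $b_X$ is analytic in $R$ and $\kappa_X$ for small $R$.

Multiply Eq. (A1) by a test function $\tilde u$ and integrate by parts. The pole condition becomes $\mathcal M(\tilde u,u)=0$ for all $\tilde u$, with the symmetric bilinear form

$$\mathcal M=\mathcal M_0+R\Big[\int\tilde u^T\mathcal U_1u+\sum_{L_X=0}\kappa_X\tilde u_X(1)u_X(1)\Big]+R^2\Big[\int\tilde u^T\kappa^2u+\sum_{L_X>0}b_X\tilde u_X(1)u_X(1)\Big],\tag{A2}$$

$$\mathcal M_0=\int\Big\{\tilde u'^Tu'+\tilde u^T\Big[\frac{L(L+1)}{x^2}+\mathcal U_0\Big]u\Big\}+\sum_XL_X\tilde u_X(1)u_X(1).$$

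All integrals run over $0<x<1$.

**Reduction to the molecular channels.** By assumption, the null vectors of $\mathcal M_0$ are $\phi(x)c$, where $c$ is a constant vector in the molecular channels. Write $u=\phi c+\eta$, with the molecular components of $\eta$ vanishing at $x=1$.

The form $\mathcal M_0$ is a coercive form plus a compact perturbation. It is therefore invertible on the space of the $\eta$, which is a complement of its null space. No boundary term in Eq. (A2) connects $\phi c$ with $\eta$. Testing with functions of type $\eta$ gives

$$\eta=-R\,\mathcal M_0^{-1}\mathcal U_1\phi\,c+O(R^2).\tag{A3}$$

Testing with $\phi\tilde c$ and dividing by $R$ gives

$$\big[\kappa-\hat\gamma_0+R\nu\kappa^2+O(R^2)\big]c=0,\qquad \nu=\int\phi^2,\tag{A4}$$

$$\hat\gamma_0=-\langle\phi|\mathcal U_1|\phi\rangle+R\,\langle\phi|\mathcal U_1\mathcal M_0^{-1}\mathcal U_1|\phi\rangle.$$

The remainders are analytic in $W$ away from thresholds. The matrix $\hat\gamma_0$ is energy independent and respects HQSS. Each light spin occurs once in $\frac12\otimes1$, so by Schur's lemma $\hat\gamma_0$ is one constant on $s_L=1/2$ and another on $s_L=3/2$, for all $J$.

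**Factorization.** The matrices $\kappa$ and $\hat\gamma$ do not commute, but their anticommutator satisfies $\{\kappa+\hat\gamma,\kappa-\hat\gamma\}=2(\kappa^2-\hat\gamma^2)$. Define

$$\hat\gamma=\hat\gamma_0-R\nu\hat\gamma_0^2,\qquad S=1+\tfrac12R\nu(\kappa+\hat\gamma).$$

The identity then gives

$$\kappa-\hat\gamma_0+R\nu\kappa^2=S(\kappa-\hat\gamma)S+O(R^2).\tag{A5}$$

The matrix $\hat\gamma$ has the form stated in Section II C, and $S$ is invertible for small $R$. By the implicit function theorem, a simple zero of $\det(\kappa-\hat\gamma)$ lies within $O(R^2)$ of a pole, and $Sc=v+O(R^2)$. Since $\kappa v=\hat\gamma v$, there are two expressions for $c$:

$$c=(1-R\nu\hat\gamma)v+O(R^2)=(1-R\nu\kappa)v+O(R^2).\tag{A6}$$

**Amplitude.** The first expression and Eq. (A3) give

$$u=\big[\phi\,(1-R\nu\hat\gamma)-R\,\mathcal M_0^{-1}\mathcal U_1\phi\big]v+O(R^2).\tag{A7}$$

The operator in brackets respects HQSS and is the same for every state. The same holds for its product with the vertex $F$.

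The light part of the final state has $s_L=1/2$ in an $S$ wave and $s_L=3/2$ or $5/2$ in a $D$ wave. Schur's lemma therefore leaves one constant $g_L$ for each wave, and

$$\mathcal A=p^L\Big[g_L\sum_Xh_Xv_X+O(R^2)\Big].\tag{A8}$$

**Normalization.** Up to a common factor, the residue is $\mathcal A^2/\partial_W\mathcal M(u,u)$. We have $\partial_W\kappa=-\mu/\kappa$, and $\eta$ is of order $R$. Equation (A2) and the second expression in Eq. (A6) give

$$-\frac{\partial_W\mathcal M(u,u)}{\mu R}=c^T\kappa^{-1}c+2R\nu\,c^Tc+O(R^2)=v^T\kappa^{-1}v+O(R^2).\tag{A9}$$

Equations (A8) and (A9) prove Eq. (5).

**Symmetry breaking.** Equations (A3)–(A7) and (A9) do not use HQSS. The breaking term in $\mathcal U_1$ adds $-\delta$ to $\hat\gamma$ in the $\bar D$ channels, which replaces $\kappa$ by $K$ in Eq. (4). Its other contributions to $\hat\gamma$, and those to the bracket in Eq. (A7), are $O(R\delta)$. This completes the proof.

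The cancellation has a simple meaning. By Eq. (A6), $v$ is the exterior wave function continued to $r=R(1-\nu)$, which is half the effective range. To first order, a common effective range only moves the point at which the zero-range boundary condition is imposed.

## Appendix B: Bounds for potentials of any range

Let $E<0$ be the ground-state energy of Eq. (11), and define the single-channel operator

$$\Omega=-\frac1{2\mu}\frac{d^2}{dr^2}+V_{1/2}-E.$$

We use the Perron–Frobenius theorem in the following form [17]. If $e^{-tH}$ maps nonzero nonnegative functions to strictly positive ones, then a ground state of $H$ is unique and strictly positive. The resolvent below the spectrum has the same mapping property. The hypothesis holds for Schrödinger operators whose nonlocal kernels are nonpositive and whose channels are connected by nonpositive couplings.

**Algebra.** With $\Delta_X=(0,\Delta_D,\Delta)$ and $n_X^2=(\frac23,\frac29,\frac19)$, define

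$$P(z)=\prod_X(z+\Delta_X),\qquad Q(z)=\sum_Xn_X^2\frac{P(z)}{z+\Delta_X}=(z+\epsilon_-)(z+\epsilon_+).\tag{B1}$$

The numbers $\epsilon_\pm$ are the eigenvalues of $\hat\Delta$ projected onto the plane orthogonal to $n$. Call the eigenvectors $e_\pm$. For any real $U_0$,

$$P(z)+U_0Q(z)=\det(z+\hat\Delta+U_0nn^T)=\prod_{k=1}^3(z+\lambda_k),\qquad\lambda_1=\lambda(U_0).\tag{B2}$$

Since $0<\epsilon_-<\Delta_D<\epsilon_+<\Delta$, this cubic is negative at $z=-\epsilon_-$ and positive at $z=-\epsilon_+$. Hence

$$\lambda_1<\epsilon_-<\lambda_2<\epsilon_+<\lambda_3.\tag{B3}$$

**Positivity.** In the basis $(n,e_-,e_+)$ the potential is diagonal, and the only channel couplings are the constants $e_\pm^T\hat\Delta n$. They are nonzero because $\epsilon_\pm$ are not eigenvalues of $\hat\Delta$. We make both negative by choosing the signs of $e_\pm$. The Perron–Frobenius theorem then gives

$$s(r)\equiv n^Tu(r)>0,\tag{B4}$$

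whatever the sign of $U$.

Trial states $\psi(r)e_-$ show that $\Omega+\epsilon_-\ge0$. A zero mode would give a ground state of $H$ with $s=0$, which is impossible. The essential spectrum of $\Omega$ begins at $-E>0$. Thus $(\Omega+z)^{-1}$ exists for every $z\ge\epsilon_-$, and it maps nonzero nonnegative functions to strictly positive ones.

**Reduction to one function.** Put $u_X=n_Xw_X(r)$. The Schrödinger equation reads $(\Omega+\Delta_X)w_X=-Us$ for each $X$. Define $\chi=(\Omega+\Delta_D)^{-1}(\Omega+\Delta)^{-1}w_1$. Then

$$w_1=(\Omega+\Delta_D)(\Omega+\Delta)\chi,\qquad w_2=\Omega(\Omega+\Delta)\chi,\qquad w_3=\Omega(\Omega+\Delta_D)\chi,\tag{B5}$$

and consequently

$$Q(\Omega)\chi=s,\qquad P(\Omega)\chi=-Us.\tag{B6}$$

The first of these relations gives $\chi>0$ and $(\Omega+\epsilon_-)\chi>0$. Therefore

$$\ell\equiv-\frac{\int f\,\Omega\chi\,dr}{\int f\chi\,dr}<\epsilon_-.\tag{B7}$$

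The amplitudes are the two $S$-wave combinations in Eq. (7), with $w_X$ replaced by $\int fw_X\,dr$. By Eq. (B5),

$$w_1-w_2=\Delta_D(\Omega+\Delta)\chi,\qquad w_2-w_3=\Delta_\Sigma\,\Omega\chi.$$

The two combinations are $3(w_1-w_2)\pm2(w_2-w_3)$, so $\rho=\mathcal F(\ell)$ exactly. For $\ell\le\epsilon_-$, the numerator and denominator in Eq. (12) are positive and $\mathcal F$ is strictly decreasing. This proves (a).

**Comparison with a constant force.** Equations (B2) and (B6) give, for any real $U_0$,

$$(\Omega+\lambda_1)\chi=(\Omega+\lambda_2)^{-1}(\Omega+\lambda_3)^{-1}(U_0-U)s.\tag{B8}$$

By Eq. (B3), both inverse operators preserve positivity. Integrate Eq. (B8) against $f$. If $(U_0-U)s$ has a definite sign, then $\lambda(U_0)-\ell$ has the same sign. The choice $U_0=0$, for which $\lambda=0$ and $\mathcal F=3$, proves (b). The choices $U_0=U_{\max}$ and $U_0=U_{\min}$ prove (c).

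**Optimality.** Fix $B>0$ and $U_0$, and take

$$V_{1/2}=-[B+\lambda(U_0)]\,\theta(r_0-r),\qquad U=U_0\,\theta(r_0-r).$$

Inside the well, the matrix $\hat\Delta+V_{1/2}+Unn^T$ has lowest eigenvalue $-B$, with eigenvector $e_1$. Its other eigenvalues, and all eigenvalues outside the well, exceed $-B$ by a fixed gap.

As $r_0\to\infty$, a trial state spread over the well shows that $E\to-B$. The gap then forces the norm of the ground state into the direction $e_1$. Choosing $f=s$ gives $\int fu\,dr\to(n^Te_1)e_1$, where $n^Te_1\ne0$.

The components of $e_1$ are proportional to $n_X\prod_{Y\ne X}[\Delta_Y-\lambda(U_0)]$. This is Eq. (B5) with $\Omega$ replaced by $-\lambda(U_0)$, so $\rho\to\mathcal F(\lambda(U_0))$. As $U_0$ runs over the real line, $\lambda(U_0)$ covers $(-\infty,\epsilon_-)$. All the bounds are therefore optimal.
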